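# Annihilation-type radiative $B_{(s)}\to J/\psi\,\gamma$ decays beyond naive factorization

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the nonfactorizable $O(\alpha_s)$ corrections to $B_{(s)}\to J/\psi\gamma$ for photon emission from every quark line and for both photon helicities. Each of these six contributions is obtained in closed form at its leading power in the heavy-quark expansion. To our knowledge, only one was known before. The corrections are as large as the factorized amplitude. Emission from the charm quarks acquires a parity-violating part and a large strong phase, and the right-handed amplitude becomes mainly absorptive. We find ${\cal B}(\bar B_s^0\to J/\psi\gamma)=(0.8^{+1.2}_{-0.4})\cdot10^{-7}$, about 80% of which comes from right-handed photons. The error is that of the renormalization scale alone and does not include power corrections.

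## I. Introduction

The decays $B_{(s)}\to J/\psi\gamma$ require the annihilation of both valence quarks of the $B$ meson. They have not been observed. The latest LHCb limit is ${\cal B}(B_s^0\to J/\psi\gamma)<3.7\cdot10^{-6}$ at 90% CL [1], and the predictions [2–5] spread over two orders of magnitude.

Two effects are known to be large.

* Kozachuk, Melikhov and Nikitin [2] showed that emission from the charm quarks, the $V$-loop, competes with emission from the $B$-loop. They obtained $1.43\cdot10^{-7}(a_2/0.15)^2$ in naive factorization, and estimated the nonfactorizable corrections at 10%.
* Lu, Wang and Yang [3] found a large hard-gluon correction, but kept only the leading-power emission from the spectator, which gives a left-handed photon. The recent one-loop analysis of $B_{(s)}\to J/\psi\mu^+\mu^-$ [6] also omits emission from the heavy quarks.

The $B$-loop and the $V$-loop interfere destructively, so correcting only one of them does not determine the rate.

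Here we calculate the missing corrections. We obtain the complete $O(\alpha_s)$ amplitude for emission from charm, and the complete $O(\alpha_s)$ nonfactorizable part of the right-handed amplitude. We use QCD factorization [7] with a nonrelativistic $J/\psi$ [8], and we check infrared finiteness at this order.

Section II defines the amplitudes and collects the loop integrals. Sections III and IV treat the $B$-loop and the $V$-loop. Section V gives the numerical results, and Section VI discusses their accuracy and the earlier work.

## II. The effective Hamiltonian, the helicity amplitudes, and the decay rate

We keep the current-current operators and write the formulas for $B_s$. With $P=1-\gamma_5$,

$$
H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*\left[a_2\,\bar s\gamma_\mu Pb\;\bar c\gamma^\mu Pc+2C_1\,\bar s\gamma_\mu PT^ab\;\bar c\gamma^\mu PT^ac\right],\qquad a_2=C_2+\frac{C_1}{N_c}. \tag{2.1}
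$$

The momenta of $B$, $J/\psi$ and $\gamma$ are $p$, $q$ and $k$. The conjugated polarization vectors, $\eta$ for $J/\psi$ and $\epsilon$ for $\gamma$, are orthogonal to all three. We take $m_s=0$, $m_b=M_B=1$ and $m\equiv m_c=M_\psi/2$, and each charm quark carries $q/2$. Define

$$
r=M_\psi^2,\quad \bar r=1-r,\quad \kappa=pk=\bar r/2,\quad n=2-r,\quad \tau=2\bar r/n,\quad \beta=\sqrt{\bar r}.
$$

For any scalar $y$ we write $\bar y=1-y$. We also use $\hat a=\gamma_\mu a^\mu$ and

$$
[abcd]=\tfrac14{\rm Sp}(\hat a\hat b\hat c\hat d\gamma_5),\qquad \sigma=\epsilon\eta,\qquad \tilde\sigma=[pk\epsilon\eta]/\kappa .
$$

### A. The helicity amplitudes

The amplitude and the rate are

$$
A=-i\frac{eG_F}{\sqrt2}V_{cb}V_{cs}^*f_Bf_\psi M_\psi\left[{\cal A}_L\frac{\tilde\sigma-\sigma}{2}+{\cal A}_R\frac{\tilde\sigma+\sigma}{2}\right], \tag{2.2}
$$

$$
\Gamma=\frac{G_F^2\alpha_{\rm em}\bar r}{8M_B}\,|V_{cb}V_{cs}|^2f_B^2f_\psi^2M_\psi^2\left(|{\cal A}_L|^2+|{\cal A}_R|^2\right). \tag{2.3}
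$$

With this normalization, a string $\bar sXPb$ gives $\langle X\rangle=\frac14{\rm Sp}(\hat pXP)$ at zero spectator momentum. A string $\bar cXc$ gives $\frac14{\rm Sp}[\hat\eta(1+\hat q/M_\psi)X]$. Each gauge vertex, together with its propagator $(\hat P_i-m_i)^{-1}$, brings a factor $-1$.

At $O(\alpha_s)$, colour conservation forbids gluon exchange between the two currents of the singlet operator, and requires it for the octet operator. Hence, for $\lambda=L,R$,

$$
{\cal A}_\lambda=a_2({\cal H}-{\cal F}_\lambda)+a_8\left(Q_sK^s_\lambda+Q_bK^b_\lambda+Q_cK^c_\lambda\right),\qquad a_8=\frac{\alpha_s}{4\pi}\frac{C_F}{N_c}C_1 . \tag{2.4}
$$

The first term is the amplitude of Ref. [2]. In terms of the form factors defined there,

$$
{\cal F}_{L,R}=\frac{E_\gamma(F_V\pm F_A)}{f_B},\qquad {\cal H}=-\frac{(pk)H_P}{f_\psi M_\psi}.
$$

At tree level ${\cal H}=2Q_c$. The leading terms of the $B$-loop are ${\cal F}_L=-Q_sM_B/\lambda_B$ and ${\cal F}_R=-Q_b-Q_s/\bar r$ [9]. Here $1/\lambda_B$ is the inverse moment of the distribution amplitude $\phi_+(\omega)$ [10].

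Each coefficient $K$ follows by contracting the tensors of the two quark lines and integrating with $\int_l1/l^2$. The gluon momentum $l$ flows into the charm line, and $\int_l=\int d^4l/(i\pi^2)$.

### B. The loop integrals

Put $x=kl/\kappa$ and $h=pl$. The denominators, each with $+i0$, are

$$
\begin{aligned}
&D_g=l^2,\qquad D_s=(l+k)^2,\qquad D_b=l^2-2h,\qquad D_b'=D_b-\bar r\bar x,\\
&D_z=(l-q/2-zk)^2-m^2,\qquad D_0=l^2-h+\kappa x,\qquad D_1=l^2-h+\kappa\bar x .
\end{aligned}\tag{2.5}
$$

Azimuthal averaging gives $(\epsilon l)(\eta l)\to\sigma t/2$, where $t=l_\perp^2=\bar xD_g+xD_b+x^2$.

**1. Renormalization.** We do the Dirac algebra in four dimensions, using a Pauli–Villars gluon of mass $\Lambda$. The difference from the NDR scheme is the massive-gluon graph at zero external momenta. The NDR reduction factors of the triple Dirac products are $16-4\varepsilon$ and $4-8\varepsilon$ [11], so this graph is proportional to

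$$
(12+4\varepsilon)\left(1/\varepsilon+\ln(\mu^2/\Lambda^2)+3/2\right).
$$

After minimal subtraction it vanishes for $\ln\Lambda^2=\ln\mu^2+11/6$.

Every divergent integrand below tends, after azimuthal averaging, to a multiple of $[l^2-(al)(bl)]/(l^2)^3$ with $ab=1$. We evaluate the integrals dimensionally and denote the $\overline{\rm MS}$ pole by ${\cal D}$. The regulator subtracts $\frac34({\cal D}-\ln\Lambda^2+\frac56)$ from $\frac34{\cal D}+$ finite terms. The NDR result therefore follows by setting

$$
{\cal D}=1+\ln(\mu^2/M_B^2). \tag{2.6}
$$

**2. Feynman parameters.** Combining $D_z$, with weight $y$, with $D_g$ or with $D_b$ gives

$$
\Delta_{gz}=y(ym^2-\bar yz\kappa)-i0,\qquad \Delta_{bz}=y^2m^2+\bar y-y\bar y\bar z\kappa .
$$

The shift of $l$ is $y(q/2+zk)$, plus $\bar yp$ in the second case. For $j=g,b$ define

$$
I_{jz}=\int_l\frac1{D_jD_z}={\cal D}-\int_0^1dy\ln\Delta_{jz},\qquad \lambda_j=\ln\frac{\Delta_{j1}}{\Delta_{j0}} .
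$$

Because $k^2=0$, a polynomial $f(x)$ is simply evaluated at the shift. Using $1/(D_0D_1)=\int_0^1dz/D_z^2$, we get

$$
\begin{aligned}
\int_l\frac{f(x)}{D_gD_0D_1}&=\int_0^1\!dy\,\frac{f(y/2)\lambda_g}{\kappa\bar y},&
\int_l\frac{f(x)}{D_bD_0D_1}&=-\int_0^1\!dy\,\frac{f(1-y/2)\lambda_b}{\kappa\bar y},\\
\int_l\frac{f(x)}{D_g^2D_1}&=-\int_0^1\!dy\,\frac{\bar yf(y/2)}{\Delta_{g1}},&
\int_l\frac{f(x)}{D_g^2D_0D_1}&=\int_0^1\!dy\,\frac{y\bar yf(y/2)}{\Delta_{g0}\Delta_{g1}} .
\end{aligned}\tag{2.7}
$$

**3. Closed forms.** The polynomials factorize:

$$
\Delta_{g1}=\tfrac n4\,y(y-\tau),\qquad\Delta_{b0}=(1-\tfrac y2)(1-\tfrac{ny}2),\qquad \Delta_{b1}=(1-\tfrac{1+\beta}2y)(1-\tfrac{1-\beta}2y).
$$

Let $L=\ln(2\bar r/r)-i\pi$ and $\ell=\ln\frac{1+\beta}{1-\beta}$. With all integrals over $0<y<1$,

$$
\begin{aligned}
g_0&\equiv\int\lambda_g=\tau L,\qquad g_1\equiv\int y\lambda_g=\frac\tau2(\tau L-1),\\
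T_g&\equiv\int\frac{\lambda_g}{\bar y}=\frac{\pi^2}6-{\rm Li}_2\Big(\frac nr+i0\Big),\qquad
T_b\equiv\int\frac{\lambda_b}{\bar y}=\frac{\pi^2}{12}+\frac{\ell^2}2+{\rm Li}_2\Big(-\frac nr\Big),\\
T_b'&\equiv\int\frac{\lambda_b}{y}={\rm Li}_2(\tfrac12)+{\rm Li}_2(\tfrac n2)-{\rm Li}_2(\tfrac{1+\beta}2)-{\rm Li}_2(\tfrac{1-\beta}2).
\end{aligned}\tag{2.8}
$$

The moments $b_0=\int\lambda_b$ and $b_1=\int y\lambda_b$, and all remaining integrals of logarithms, follow from

$$
\int\ln(1-wy)=-1-v\ln\bar w,\qquad \int y\ln(1-wy)=-\frac34-\frac v2-\frac{v(v+2)}2\ln\bar w,\qquad v=\frac{\bar w}w .
$$

## III. Photon emission from the $B$-meson loop. The coefficients $K^s$ and $K^b$

Let $\mu$ be the index of the weak current and $\nu$ that of the gluon. In the sum of the two gluon attachments to the charm line, the vector current cancels. The axial current leaves

$$
C_0^{\mu\nu}=2[\eta l\nu\mu]/D_0 . \tag{3.1}
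$$

With $\wedge$ denoting the antisymmetrized product of Dirac matrices, we need two identities:

$$
[\eta l\nu\mu]\,\gamma_\nu\hat a\gamma_\mu P=2\big[(la)\hat\eta-(\eta a)\hat l\,\big]P,\qquad [abc\mu]\gamma_\mu P=(\hat a\wedge\hat b\wedge\hat c)P . \tag{3.2}
$$

### A. Emission from the spectator

Let $k_s$ be the spectator momentum, with $2kk_s=\bar r\omega$.

**1. The photon is emitted before the gluon.** The quark line begins with $\hat\epsilon(\hat k-\hat k_s)/(-2kk_s)$. For a left-handed photon, the term $\hat\epsilon\hat k$ dominates. For a right-handed photon, $\hat\epsilon\hat k\gamma_\mu P=0$.

The transverse part of $k_s$ drops out of the $B$-meson matrix element, because $\gamma_{\perp\alpha}\hat\epsilon\gamma_\perp^\alpha=0$. Soft-gluon emission from this propagator does not feed the right-handed amplitude at this power either [9]. For that helicity the line therefore begins with the local factor $\hat\epsilon\hat p/\bar r$.

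By (3.2), the two vertex graphs replace the tree vertex $\hat\eta$ by

$$
-4\int_l\frac1{D_gD_0}\left[\frac{(D_g-t/2)\hat\eta+\hat\eta\wedge\hat l\wedge\hat p}{D_b}+\frac{(D_g+D_s-t)\hat\eta}{2D_s}\right].
$$

This has no soft or collinear divergence. The tensor integrals are

$$
\int_l\frac t{D_gD_0D_b}=\frac{I_{b0}+1}2,\qquad\int_l\frac t{D_gD_0D_s}=\frac{I_{g1}+1}2,
$$

and $\int_l1/(D_0D_s)=I_{g1}$. The vertex becomes

$$
\Big[2-3I_{b0}-2I_{g0}-I_{g1}-\frac{2N}\kappa\,\hat k\wedge\hat p\Big]\hat\eta,\qquad N=\int_0^1\frac{\kappa y\,dy}{\Delta_{b0}}=-\frac2n\ln\frac r2-2\ln2 .
$$

The matrix $\hat k\wedge\hat p$ equals $-\kappa$ after $\hat\epsilon\hat k$. For a right-handed photon it equals $+\kappa$ after $\hat\epsilon\hat p$. The bracket is thus $F$ for $\lambda=L$ and $F-4N$ for $\lambda=R$, where

$$
F=-16-6\ln\frac{\mu^2}{M_B^2}-4\ln2-\frac{4r}n\ln\frac r2+\tau(\ln\bar r-i\pi). \tag{3.3}
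$$

This is the known vertex function: it equals Eq. (18) of the preprint of Ref. [3] for charm momentum fraction $1/2$ and $m_c=M_\psi/2$. The agreement checks our signs and the scheme conversion (2.6).

**2. The photon is emitted after the gluon.** This box graph is a power correction to $K_L^s$, but it contributes to the leading term of $K^s_R$. Put $l'=l-k_s$. For a right-handed photon its numerator contains $\hat l'\hat\epsilon\hat l'=2(\epsilon l')\hat l'-l'^2\hat\epsilon$. To leading power, (3.2) gives

$$
K_{\rm box}=-4\int_l\frac{(t-l'^2)\,h}{D_gD_0\,l'^2(l'+k)^2}.
$$

The soft region is power suppressed. The region collinear to $k$ gives a logarithm, cut off by $kk_s$. There the Dirac structure is $\hat kP$, which selects $\phi_+(\omega)$.

We separate this region by writing $h/D_0=-1+(D_g+D_s)/(2D_0)$. The first term is a massless triangle, equal to $2-2[{\cal D}+2-\ln(\bar r\omega)]$. The second is infrared finite at $k_s=0$ and equals $I_{g0}+I_{g1}-2$. The poles cancel in the sum.

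Adding the vertex graphs, we find

$$
K_L^s=\frac{M_B}{\lambda_B}F,\qquad K^s_R=\frac{F-4N}{\bar r}+2\ln\frac{4\bar r\,\omega_0}{rM_B}-\tau L . \tag{3.4}
$$

Here $\ln\omega_0=\int d\omega\,\phi_+(\omega)\ln\omega$. The radiative tail of $\phi_+$ belongs to the next order in $\alpha_s$ and is omitted from this moment.

### B. Emission from the $b$ quark

Put $\Phi=\hat k\hat\epsilon$. With the Dirac equation for the $b$ quark, the three graphs sum to

$$
\left\langle\frac{\gamma_\nu\hat l\gamma_\mu\Phi}{\bar rD_g}+\frac{\gamma_\mu}{D_b'}\left[\frac{(2q_\nu-\hat l\gamma_\nu)\Phi}{\bar r}-\frac{(2\epsilon l+\Phi)(2p_\nu-\hat l\gamma_\nu)}{D_b}-2\epsilon_\nu\right]\right\rangle .
$$

We contract this with (3.1), using (3.2) and the azimuthally averaged traces

$$
\langle\hat\eta\Phi\rangle=-\kappa(\sigma+\tilde\sigma),\qquad [\eta l\nu\mu]\langle\gamma_\mu\Phi(2p_\nu-\hat l\gamma_\nu)\rangle=\bar r(x-h\bar x)(\sigma+\tilde\sigma).
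$$

The result is

$$
\begin{aligned}
K^b_R&=\int_l\frac4{D_gD_0}\left[\Big(\frac t2-D_g\Big)\Big(\frac1{D_g}+\frac1{D_b'}\Big)+\frac{th-\bar r(x-h\bar x)}{D_bD_b'}-\frac{\kappa x}{D_b'}\right],\\
K^b_L&=-\int_l\frac4{D_gD_0D_b'}\left[\frac{th}{D_b}+\kappa x\right].
\end{aligned}\tag{3.5}
$$

Neither integrand grows faster than $l^{-3}$ at small $l$, and there is no collinear region. The four-point functions reduce to triangles through

$$
2h=D_g-D_b,\qquad \bar rx=2D_0-D_g-D_b,\qquad \bar r=2D_0-D_g-D_b' .
$$

The additional scalar integrals are

$$
\int_l\frac1{D_0D_b'}=I_{b1},\qquad I'\equiv\int_l\frac1{D_gD_b'}={\cal D}+2+\frac{\bar r}r\ln\bar r,
$$

$$
\int_l\frac1{D_gD_bD_b'}=\frac{{\rm Li}_2(r)-\pi^2/6}{\bar r},\qquad \int_l\frac1{D_0D_bD_b'}=-\frac{T_b'}\kappa .
$$

The additional tensor integrals are

$$
\begin{aligned}
Z&\equiv\int_l\frac t{D_0D_bD_b'}=\int_0^1\!dy\,\bar y\,({\cal D}+1-\ln\Delta_{b1})-\frac{T_b'-(1+\kappa)b_0+nb_1/4}\kappa,\\
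Z'&\equiv\int_l\frac t{D_gD_0D_b'}=\frac{\cal D}2+\frac13-\frac13\int_0^1\!dy\,y\,\big[\ln\Delta_{b1}+2\ln(y-y\bar yr)\big].
\end{aligned}
$$

In the last term of $K_L^b$ the denominators depend only on $q$, so $x$ may be replaced by $(D_g-D_0)/r$. We obtain

$$
\begin{aligned}
K^b_R={}&1-3I_{g0}-2I_{b0}-2I_{b1}+2Z+\frac8{\bar r}\Big[\frac{\pi^2}6-{\rm Li}_2(r)-T_b'\Big]+\frac{2(1+r)}{\bar r}(2I'-I_{b1}-I_{g0}),\\
K^b_L={}&2(Z'-Z)+\frac{2\bar r}r(I'-I_{b1}).
\end{aligned}\tag{3.6}
$$

## IV. Photon emission from the vector-meson loop. The coefficients $K^c$ and the form factor $H_P$

### A. The nonfactorizable amplitude

**1. The charm line.** This line now carries the photon, the gluon and the weak current. All six orderings have the same colour factor. Charge conjugation therefore removes the axial current and keeps the vector current, which is the reverse of the factorized $V$-loop.

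The line is then the crossed $J/\psi\to\gamma g^*g^*$ amplitude of Ref. [12]. Assign incoming momenta $k_i=(-k,\,l,\,p-l)$ and vertices $\hat e_i=(\hat\epsilon,\gamma^\nu,\gamma^\mu)$, and let $d_i=(\kappa,D_0,D_1)$. Then

$$
C^{\mu\nu}=\sum_{\text{perm}\,(i,j,f)}\frac{{\rm Sp}\big[\hat\eta\,(qe_i-\hat e_i\hat k_i)\,\hat e_j\,(\hat k_f\hat e_f-qe_f)\big]}{4d_id_f}=\frac{4R^{\mu\nu}}{\kappa D_0D_1}.
$$

With $\tilde l=p-l$ and $\zeta=l\tilde l=-(D_g+D_b)/2$, the traces give

$$
\begin{aligned}
R^{\mu\nu}={}&\sigma\big[\kappa x\,k^\mu\tilde l^\nu+\kappa\bar x\,l^\mu k^\nu-\zeta k^\mu k^\nu-\kappa^2x\bar x\,g^{\mu\nu}\big]-\kappa(\epsilon l)(\eta l)g^{\mu\nu}+\zeta(\eta l)(k^\mu\epsilon^\nu-\epsilon^\mu k^\nu)\\
&+\eta^\mu\big[(\epsilon l)(\zeta k-\kappa\tilde l)^\nu+\kappa\bar x\zeta\epsilon^\nu\big]+\eta^\nu\big[(\epsilon l)(\kappa l-\zeta k)^\mu+\kappa x\zeta\epsilon^\mu\big].
\end{aligned}\tag{4.1}
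$$

This tensor obeys the Ward identities $l_\nu R^{\mu\nu}=\tilde l_\mu R^{\mu\nu}=0$.

**2. The $B$ line.** The Ward identities allow us to replace $l_\nu\to0$ and $l_\mu\to p_\mu$ in the symmetric part of the $B$-line tensor:

$$
-\frac{\langle\gamma_\mu(2p_\nu-\hat l\gamma_\nu)\rangle}{D_b}-\frac{\langle\gamma_\nu\hat l\gamma_\mu\rangle}{D_g}\ \to\ \frac{(D_g+D_b)\big([pl\mu\nu]-p_\mu p_\nu\big)-2h^2g_{\mu\nu}}{D_gD_b}. \tag{4.2}
$$

Only three contractions of (4.1) are needed. With $W=2l^2-h+x(1-2h)$, their azimuthal averages are

$$
[pl\mu\nu]R^{\mu\nu}=\kappa\zeta W\tilde\sigma,\qquad p_\mu p_\nu R^{\mu\nu}=-\tfrac12\kappa rt\,\sigma,\qquad R^\mu{}_\mu=-\kappa(W-rx\bar x)\sigma .
$$

The coefficients of $\tilde\sigma$ and $\sigma$, which are the parity-conserving and parity-violating amplitudes, become

$$
K_{\rm PC}=-2\int_l\frac{(D_g+D_b)^2W}{D_g^2D_bD_0D_1},\qquad
K_{\rm PV}=2\int_l\frac{(D_g-D_b)^2(W-rx\bar x)+rt(D_g+D_b)}{D_g^2D_bD_0D_1}. \tag{4.3}
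$$

Both integrands scale as $l^{-3}$ at small $l$. The photon couples only to massive lines, so there is no collinear region. Thus (4.3) is infrared finite, and this contribution needs no hadronic input beyond $f_B$ and $f_\psi$.

Forming $K^c_{R,L}=K_{\rm PC}\pm K_{\rm PV}$, we find

$$
K^c_R=-8J_g+2rJ_Y,\qquad K^c_L=-4(J_g+J_b-2J_h)-2rJ_Y, \tag{4.4}
$$

where

$$
\{J_g,J_b,J_h,J_Y\}=\int_l\frac1{D_0D_1}\left\{\frac W{D_g},\ \frac W{D_b},\ \frac{hW}{D_g^2},\ Y\right\},\qquad Y=\frac{t(D_g+D_b)-x\bar x(D_g-D_b)^2}{D_g^2D_b}.
$$

**3. The integrals $J_g$ and $J_b$.** Equation (2.5) implies

$$
\frac W{D_0D_1}=\frac r{2D_0D_1}+\frac1{D_0}+\frac1{D_1}+\frac{1-2h}{\bar r}\Big(\frac1{D_1}-\frac1{D_0}\Big).
$$

Using (2.7) and the shifts of Section II B, we get

$$
\begin{aligned}
J_g&=\frac32({\cal D}-\ln m^2)+3-\frac1{2n}+\frac r{\bar r}T_g-\Big(1+\frac1{n^2}\Big)L,\\
J_b&=\frac32{\cal D}-\int_0^1dy\,(2-y)\ln\Delta_{b0}-\frac{r(T_b-b_0)+(1-\kappa)b_1}{\bar r}.
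\end{aligned}\tag{4.5}
$$

**4. The integral $J_h$.** Write $W=(1-2x)D_g+(1+2x)D_0+x(1-\kappa-2\kappa x)$. In the third term also substitute $h=D_g-D_0+\kappa x$. The three terms give, in order,

$$
\begin{aligned}
&-\tfrac12({\cal D}-\ln m^2+1)+\frac{1+\kappa}{\bar r}g_1,\\
&\tfrac12({\cal D}-\ln m^2+3)-g_0+g_1-\frac{1+\kappa}2\int_0^1dy\,\frac{y(1-y^2)}{\Delta_{g1}},\\
&\frac r{\bar r}(T_g-g_0)+\frac{g_1}2+\frac1{2r}\int_0^1dy\,\frac{y\bar y(r+\kappa\bar y)}{\Delta_{g1}} .
\end{aligned}
$$

Their sum is

$$
J_h=\frac r{\bar r}T_g+\Big(1-\frac{4-r}{n^3}\Big)L+\frac{4-3r}{2n}-\frac{2+r}{2rn^2}. \tag{4.6}
$$

**5. The integral $J_Y$.** Inserting the expression for $t$ gives

$$
Y=\frac{\bar x^2}{D_b}+\frac{1+2x-3x^2}{D_g}+\frac{x^2(1-\bar rx+2D_0)}{D_g^2}+\frac{x^2}{D_gD_b}.
$$

The first three terms are covered by (2.7). For the last one we use

$$
\frac{x^2}{D_gD_bD_0D_1}=\frac1{\kappa D_gD_bD_1}-\frac1{\kappa^2D_gD_b}+\Big(\frac1{D_g}+\frac1{D_b}\Big)\Big(\frac1{2\kappa^2D_1}-\frac x{2\kappa D_0D_1}\Big).
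$$

Here $\int_l1/(D_gD_b)={\cal D}+2$. The remaining triangle is

$$
\begin{aligned}
T_{gb}\equiv\int_l\frac\kappa{D_gD_bD_1}&=-\int_0^1\frac{\kappa\,dy}{(1-y/2)(1-ry/2)}\Big[\ln\frac{\Delta_{b1}}{\kappa y}+i\pi\Big]\\
&=T_b'+{\rm Li}_2(-\bar r)+(\ln\bar r-i\pi)\ln n .
\end{aligned}
$$

Keeping the four terms of $Y$ in order, we have

$$
\begin{aligned}
J_Y={}&-\frac{T_b-b_0-b_1}{2\bar r}+\frac{5T_g-g_0+3g_1}{2\bar r}-\Big(\frac{4L}{n^3}+\frac{6-r}{rn^2}\Big)\\
&+\frac{4T_{gb}+T_b-T_g+g_0+b_0+2(I_{g1}+I_{b1}-2{\cal D}-4)}{\bar r^2}.
\end{aligned}\tag{4.7}
$$

**6. Checks.**

* For all six coefficients, $dK/d\ln\mu^2$ is $-6$ times the corresponding tree amplitude. This cancels $da_2/d\ln\mu^2=6a_8$, so (2.4) is scale independent at $O(\alpha_s)$.
* At $r=1$ one has $D_0=D_1$ and $W\to2(l^2-h^2)$. Direct integration gives $J_g=\frac32({\cal D}+\ln4)+\frac12$, $J_b=\frac32{\cal D}+\frac{13}2-9\ln2$ and $J_h=-3$. These equal the limits of (4.5) and (4.6).
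* Cutting $D_g$ and $D_1$ in the unreduced integral gives ${\rm Im}\,J_g=\pi\int_0^\tau dy\,W/D_0$, with $x=y/2$. At $r=1/3$ this is $1.744$, in agreement with (4.5).

### B. The factorizable amplitude

To complete the $V$-loop at $O(\alpha_s)$ we write

$$
{\cal H}=2Q_c\Big(1+\frac{\alpha_sC_F}{4\pi}\,\delta\Big). \tag{4.8}
$$

The correction $\delta$ is related by crossing to Nason's result for $\Upsilon\to\gamma+$pseudoscalar [13]. We need it above threshold, and list its contributions here.

In this subsection $m=1$. Define $\rho=2\bar r/r$, $u=2kl/\rho$, $\ell'=\ell-i\pi$, $D_\pm=l^2\pm ql$ and $D_*=D_++\rho(1+u)$. The axial current contracted with $p$ becomes $2m_0\,\bar c\gamma_5c$, where $m_0$ is the bare mass. Relative to the tree amplitude, the box and the $\gamma_5$-vertex graphs give

$$
\delta_1=\int_l\frac{4D_g+2\rho(u-1)-4-4\rho/D_+}{D_gD_-D_*}.
$$

We use $\rho/(D_+D_*)=(1/D_+-1/D_*)/(1+u)$ and the Feynman representation

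$$
\int_l\frac{f(u)}{D_gD_-D_*}=\int_{-1}^1\frac{du\,f(u)}{\rho(1+u)}\ln\frac{u^2-\rho(1-u^2)/2-i0}{u^2+\theta(-u)\rho u(1+u)-i0}.
$$

Its $\rho\to0$ limit gives $\int_lu/[(1+u)D_gD_+D_-]=\ln2$. With the Coulomb integral $I_C=\int_l1/(D_gD_+D_-)$,

$$
\delta_1=-4I_C+4\ln\Lambda^2+4+\frac{4\ell'}\beta-4L-2g_0-\frac2\tau(\ell'^2+\pi^2-2T_g).
$$

With $\Delta=y(y-\bar yz\rho)-i0$, the photon vertex and the mass-subtracted self-energy give

$$
\begin{aligned}
\delta_2&=\int_0^1\!dy\,dz\,2y\Big[\ln\frac{\Lambda^2}\Delta-\frac52-\frac{\bar y(\rho+4)-2}\Delta\Big]=\ln\Lambda^2+\frac12-\frac{2T_g}\rho+\frac{\rho+6}{\rho+1}L,\\
\delta_3&=-\ln\Lambda^2-\frac52+2(g_0-g_1)-\frac4\rho(g_0+g_1).
\end{aligned}
$$

The bare mass adds $-3\ln\Lambda^2-\frac32$. Normalizing to the physical $f_\psi$ removes the external-leg factors and adds $4I_C-\ln\Lambda^2-\frac12$. Both $\Lambda$ and $I_C$ cancel in the sum:

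$$
\delta=\frac2n+\Big(\frac{2r}{n^2}-4\Big)L+\frac{4\ell'}\beta-\frac n{\bar r}(\ell'^2+\pi^2)+\frac{4-3r}{\bar r}T_g . \tag{4.9}
$$

The combination $4-\delta/2$ tends to $2$ for a soft photon and to $4+2\ln2+\pi^2/8=6.62$ at $p^2=0$. These are the known endpoint values of Nason's function [13,14].

## V. Numerical results

### A. The loop coefficients

For $B_s$, $r=0.333$. At $r=1/3$ and $\mu=M_B$ the closed forms give

$$
T_g=-0.139-5.056i,\quad T_b=0.701,\quad T_b'=0.311,\quad b_0=0.142,\quad b_1=0.087,
$$

$$
J_g=5.973+1.744i,\quad J_b=2.364,\quad J_h=-0.141-3.182i,\quad J_Y=-7.682-14.035i,
$$

and $\delta=-6.54+9.68i$. Table I lists the six coefficients.

**Table I.** The nonfactorizable coefficients at $\mu=M_B$ in the NDR scheme. Only $K_L^s$ was known [3].

| Emitting quark | $K_L$ | $K_R$ |
|---|---|---|
| $s$ | $(-17.66-2.51i)\,M_B/\lambda_B$ | $-32.19-1.26i+2\ln(8\omega_0/M_B)$ |
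| $b$ | $2.49$ | $-21.50$ |
| $c$ | $-29.35-23.07i$ | $-52.90-23.31i$ |

Summing over the charges, the right-handed amplitude is

$$
{\cal A}_R=a_2({\cal H}-{\cal F}_R)-a_8\left[17.37+15.12\,i+3\ln\frac{\mu^2}{M_B^2}+\frac23\ln\frac{\omega_0}{0.67\ {\rm GeV}}\right]. \tag{5.1}
$$

Its imaginary part does not depend on $\phi_+$ or on the real form factors $F_{V,A}$. We take $\omega_0=0.67$ GeV, the value for an exponential $\phi_+$ with $\lambda_B=0.44$ GeV. Changing $\omega_0$ by a factor of two shifts ${\cal A}_R$ by only $0.004$.

### B. The decay rates

We assign each factorized amplitude its own effective coefficient:

$$
a_\lambda^\psi=a_2+\tfrac12a_8K^c_\lambda,\qquad a_L^B=a_2+a_8F,\qquad a_R^B=a_2+a_8\frac{K_R^b+K_R^s}{1+1/\bar r},
$$

$$
{\cal A}_L={\cal H}a_L^\psi-{\cal F}_La_L^B+a_8Q_bK_L^b,\qquad {\cal A}_R={\cal H}a_R^\psi-{\cal F}_Ra_R^B . \tag{5.2}
$$

This agrees with (2.4) to our accuracy. It also keeps the $O(\alpha_s)$ cancellation of the scale dependence for any values of the form factors.

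We take $F_V=0.157$ and $F_A=0.083$ from Ref. [2], and use $f_{B_s}=0.230$ GeV, $f_\psi=0.405$ GeV, $|V_{cb}V_{cs}|=0.0407$ and a lifetime of $1.52$ ps. The $B_s$ width difference is ignored. Then ${\cal F}_L=1.87$, ${\cal F}_R=0.57$ and ${\cal B}=4.9\cdot10^{-6}\,(|{\cal A}_L|^2+|{\cal A}_R|^2)$.

**Table II.** Results for $\bar B_s^0\to J/\psi\gamma$ with the NLO Wilson coefficients of Ref. [7]. The last row is the formula of Ref. [2] with the same $a_2$.

| $\mu$ (GeV) | 2.1 | 4.2 | 8.4 |
|---|---|---|---|
| $\alpha_s$ | 0.286 | 0.224 | 0.186 |
| $C_1,\ C_2$ | $1.137,\ -0.295$ | $1.081,\ -0.190$ | $1.045,\ -0.113$ |
| $a_2$ | 0.084 | 0.170 | 0.235 |
| $a_L^\psi$ | $0.045-0.133i$ | $0.070-0.099i$ | $0.097-0.079i$ |
| $a_R^\psi$ | $-0.091-0.134i$ | $-0.031-0.100i$ | $0.017-0.080i$ |
| $a_L^B$ | $0.010-0.029i$ | $0.044-0.022i$ | $0.077-0.017i$ |
| $a_R^B$ | $-0.033-0.006i$ | $0.012-0.004i$ | $0.051-0.003i$ |
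| ${\cal A}_L$ | $0.071-0.070i$ | $0.019-0.050i$ | $-0.016-0.035i$ |
| ${\cal A}_R$ | $-0.025-0.175i$ | $-0.011-0.119i$ | $0.011-0.087i$ |
| $10^7\,{\cal B}$ | 2.0 | 0.84 | 0.45 |
| $10^7\,{\cal B}$, right-handed part | 1.5 | 0.71 | 0.38 |
| CP-odd fraction | 0.75 | 0.83 | 0.81 |
| $10^7\,{\cal B}$, naive factorization | 0.45 | 1.8 | 3.5 |

At the central scale, rescaling $F_V$ and $F_A$ together by $\pm30\%$ gives $(0.8\text{–}1.0)\cdot10^{-7}$. Using the additive form (2.4), with $-Q_sM_B/\lambda_B={\cal F}_L$, gives $0.5\cdot10^{-7}$. Both variations lie inside the scale range.

## VI. Discussion and Conclusions

Our results are as follows.

**(i)** Equations (3.4), (3.6) and (4.4)–(4.7) give the hard nonfactorizable corrections for all emitting quarks and both helicities. With (4.9), the term proportional to $Q_c$ is complete through $O(\alpha_s)$ at leading power and leading order in the charm velocity. The vanishing of the parity-violating $V$-loop amplitude, $H_S=0$ [2], holds only in factorization: at one loop $K_{\rm PV}=-11.8-0.1i$.

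**(ii)** The branching ratios are

$$
{\cal B}(\bar B_s^0\to J/\psi\gamma)=(0.8^{+1.2}_{-0.4})\cdot10^{-7},\qquad {\cal B}(\bar B_d^0\to J/\psi\gamma)\simeq3\cdot10^{-9}.
$$

For $B_d$ we used $f_B=0.190$ GeV, $|V_{cd}/V_{cs}|=0.231$ and the form factors of Ref. [2]. We kept the loop coefficients at $r=1/3$ in place of $0.344$. In this approximation the $B_s$ final state is about 80% CP-odd, compared with about 40% for the amplitudes of Ref. [2]. The effective lifetime can distinguish the two.

**(iii)** The 10% estimate of nonfactorizable effects in Ref. [2] does not hold for these modes. The coefficient of the right-handed $V$-loop changes from $0.17$ to $-0.03-0.10i$. The rate stays near $10^{-7}$ because an absorptive part replaces the cancelled real part.

We confirm the suppression of spectator emission found in Ref. [3] and questioned in Ref. [2]. However, the charm emission omitted in Ref. [3] then becomes the largest perturbative contribution, and it reverses the dominant photon helicity.

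**(iv)** The numerical prediction is not a precision result, for three reasons.

* The absorptive part starts at $O(\alpha_s)$, so the scale uncertainty of the rate remains about a factor of two.
* We omit penguin operators, $m_s$, relativistic corrections and higher powers of $\Lambda_{\rm QCD}/m_{b,c}$. The last two may be sizeable at the physical charm mass.
* The power correction to left-handed spectator emission, including soft-gluon exchange, is formally of the same power as the $V$-loop and is not calculated here.

The last effect may well be important, since QCD factorization underestimates $B\to J/\psi K^*$ [15]. Shifting $a_L^B$ by $+0.15$, for example, would raise the branching ratio to $4\cdot10^{-7}$, towards the vector-dominance estimate of Ref. [5]. Such a shift multiplies the structure $\hat\epsilon\hat k$, which vanishes for a right-handed photon. The helicities do not interfere in the rate, so the right-handed part, $(0.7^{+0.8}_{-0.3})\cdot10^{-7}$, is unaffected by it and is the more robust prediction.
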